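\documentclass[10pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathscr{E}}
\newcommand{\hE}{\widehat{\mathscr{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\dc}{\delta_{\mathrm c}}
\newcommand{\dq}{\delta_{\mathrm p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\di}[1]{\langle #1\rangle}
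\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:} }
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1)} }

\title{\bf Robust Optimal Stopping without Time Consistency:\\ Sharp Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider optimal stopping against an adversary who chooses from a non-dominated class of probabilities. The class need not be stable under conditioning or pasting. We measure by a number $\delta$ how far its nonlinear expectation is from satisfying the tower property. For every class with analytic graph and every right-continuous reward with values in $[0,1]$, the upper and lower values of the game differ by at most $2\delta$. If the reward is also left upper semicontinuous, a first contact time of the upper Snell envelope guarantees the upper value up to $2\delta$, and the martingale characterization of the envelope holds with the same error. The constant $2$ in this guarantee is optimal. For continuous data, and for dominated classes, the gap between the two values is at most $\delta$, and this bound is attained.

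\smallskip\noindent{\bf Keywords:} robust optimal stopping, controller-stopper game, duality gap, time consistency, nonlinear expectation, Snell envelope, max-plus representation, capacities.
\end{abstract}

\tableofcontents

\section{Introduction}

We study robust optimal stopping for a class $\{\cP(t,\om)\}$ of possibly mutually singular probabilities on the space of continuous paths, without assuming that the class is stable, convex or compact. Write $P[\cdot]$ for expectation under $P$. The upper and lower Snell envelopes of a reward process $Y$, and the nonlinear expectation of the class, are
\[
\oZ_t(\om):=\inf_{P\in\cP(t,\om)}\sup_{\tau\ge t}P[Y_\tau],\qquad
\uZ_t(\om):=\sup_{\tau\ge t}\inf_{P\in\cP(t,\om)}P[Y_\tau],\qquad
\E_t[f](\om):=\inf_{P\in\cP(t,\om)}P[f].
\]
Bayraktar and Yao \cite[Theorem 5.1]{BY} proved that $\oZ$ is an $\E$-supermartingale and an $\E$-martingale until it meets $Y$, that the meeting time is optimal, and that $\oZ_0=\uZ_0$. They assume that the class is stable under conditioning and weakly stable under pasting, and that $Y$ and $\oZ$ are uniformly continuous in $\om$.

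Without stability these conclusions can fail. We determine by how much. Let $\dc$ and $\dq$ be the smallest constants such that
\begin{equation}\label{eq:defect}
\E_t[f](\om)-\dq\ \le\ P\big[\E_\sigma[f]\big]\ \le\ P[f]+\dc
\end{equation}
for all $(t,\om)$, all $P\in\cP(t,\om)$, all stopping times $\sigma\ge t$ with finitely many values, and all Borel $f$ with $0\le f\le1$. Their sum $\delta$ vanishes exactly when $\E$ has the tower property. Our main result, Theorem \ref{thm:main}, shows that for every right-continuous reward with values in $[0,1]$,
\begin{equation}\label{eq:main}
0\ \le\ \inf_{P\in\cP(t,\om)}\sup_{\tau\ge t}P[Y_\tau]-\sup_{\tau\ge t}\inf_{P\in\cP(t,\om)}P[Y_\tau]\ \le\ 2\delta .
\end{equation}
If $Y$ is also left upper semicontinuous, the stopper secures $\oZ_t-2\delta$ by stopping as soon as $\oZ$ comes within $\dc$ of $Y$, and both martingale properties hold up to $2\delta$. The constant $2$ cannot be lowered for this stopping rule. Theorem \ref{thm:gap} uses a different rule to replace $2\delta$ by $\delta$ in \eqref{eq:main} when the data are continuous or the class is dominated. That bound is attained for every $\delta\in(0,1/3]$. For $\delta=0$ we obtain the conclusions of \cite{BY} from the tower property alone, for integrable rewards that are only measurable in $\om$ (Corollary \ref{cor:exact}).

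There are two obstacles. First, backward induction uses the tower property at every date, so its error is $\delta$ times the number of dates and becomes useless in continuous time. We work instead with one terminal claim $\xi$ whose conditional value $\E_q[\xi]$ stays above $Y_q$ and nearly touches it. The claim is a running maximum, built by a finite induction over its \emph{levels}. This construction does not use \eqref{eq:defect} at all, and afterwards \eqref{eq:defect} is needed only a fixed number of times. Second, the construction leaves the class of semianalytic functions at once. We therefore carry it out with random variables defined separately under each measure, and extend \eqref{eq:defect} to such objects by a capacity argument. Comparing the outcome with $\oZ$, which is an ordinary process, yields an ordinary stopping time.

Apart from adaptedness and integrability, Theorem \ref{thm:main} assumes of the class only that its graph is analytic, as in \cite{NvH,NZ}. This takes the place of the continuity assumptions in \cite{BY}, and it is not needed in the continuous case of Theorem \ref{thm:gap}. Since $\oZ$ is merely semianalytic, our stopping times are in general those of the right-continuous universal filtration. As an application, we treat volatility uncertainty with a drift that can be revised only at multiples of $h$. There the gap is $O(\sqrt h)$, uniformly over all rewards with values in $[0,1]$.

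\medskip\noindent\textbf{Relevant Literature.}
For dominated classes, see Karatzas and Zamfirescu \cite{KZ} and Riedel \cite{Ri}. The non-dominated game was solved by Nutz and Zhang \cite{NZ}, who also obtain saddle points under compactness, and in \cite{BY}. It was extended to Dynkin games in \cite{BY2}. Recently Perninge \cite{Pe1,Pe2} proved the existence of the value and the optimality of first contact for degenerate path-dependent controlled SDEs with locally uniformly continuous data. All these models are time consistent. The relation between the tower property and stability under pasting is studied in \cite{De,Co,Ba}. Belomestny and Kr\"atschmer \cite{BK} give conditions for the exact minimax identity without time consistency, for dominated classes. We know of no earlier estimate of the gap in terms of the failure of the tower property.

Several of our tools have known origins. Dominating an American reward by the value of a European claim is Jamshidian's idea \cite{Ja}; see \cite{BLO} for a nonlinear version. The proof of Theorem \ref{thm:gap}(a) adapts his multiplicative decomposition. Our running maximum is modeled on the representations of Bank and El Karoui \cite{BE} and El Karoui and Meziou \cite{EM}; see \cite{GL} for $g$-expectations in discrete time. Families of random variables indexed by measures are familiar from the aggregation problem \cite{STZ,Co}. Lemma \ref{lem:moko} is a form of a theorem of Mokobodzki, see \cite[Chapter XI]{DMC} and \cite{MS}. We prove the form that we need.

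\medskip
Section \ref{sec:prelim} fixes the setting and Section \ref{sec:defect} introduces $\delta$. Section \ref{sec:dpp} contains an approximate dynamic programming principle, which leads to the main results in Section \ref{sec:main}. Section \ref{sec:ex} gives the application and the extremal examples. The proofs are in Section \ref{sec:proofs}, except for two lemmata placed in the Appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Omega:=\{\om\in C([0,T];\mathbb R^d):\om(0)=0\}$ and $\|\om\|_t:=\sup_{s\le t}|\om(s)|$. Let $B$ be the canonical process, $\mathbf F=\{\cF_t\}$ its raw filtration, and $\cF^*_t$ the universal completion of $\cF_t$. A universally measurable function that depends only on $\om|_{[0,t]}$ is $\cF_t^*$-measurable. The Borel probabilities on $\Omega$ form a Polish space $\fP$. We write $\mu[f]$ for an integral, $\mu[f|\cF_t]$ for a conditional expectation, and $\di{x}$ for the Dirac mass at $x$. By convention $\sup\emptyset=-\infty$.

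Let $\cT_t$ be the set of $[t,T]$-valued $\tau$ such that $\{\tau<s\}\in\cF^*_s$ for all $s$. Let $\cS_t\subset\cT_t$ be the set of $\mathbf F$-stopping times with finitely many values. We fix a countable dense set $D\subset[0,T]$ and finite sets $D_j\uparrow D$, all containing $0$ and $T$, and denote by $\cS^D_t$ the $D$-valued members of $\cS_t$. The choice of $D$ is free, so it may be taken to contain any given dates.

\subsection{Probability Classes and Rewards}

\noindent\textbf{Standing assumptions.} Each $\cP(t,\om)\subset\fP$ is non-empty and depends only on $\om|_{[0,t]}$. Its members are carried by the paths that agree with $\om$ on $[0,t]$. (In \cite{BY} the same measures are written on a shifted space.) We fix a Borel weight $w:\Omega\to[1,\infty)$ that is integrable under every member of the class, and put
\[
\cH:=\{f\text{ Borel}:0\le f\le w\}.
\]
The Introduction describes the case $w\equiv1$. A \emph{reward} is an $\mathbf F$-adapted process $Y$ with right-continuous paths and $|Y_t|\le w$ for all $t$. We set
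\[
S_t(P):=\sup_{\tau\in\cT_t}P[Y_\tau],\qquad \oZ_t(\om):=\inf_{P\in\cP(t,\om)}S_t(P),\qquad \uZ_t(\om):=\sup_{\tau\in\cT_t}\E_t[Y_\tau](\om).
\]
Thus $Y_t\le\uZ_t\le\oZ_t\le\E_t[w]$ and $\oZ_T=Y_T$. Except in Theorem \ref{thm:gap}(a), we assume throughout:

\smallskip\noindent\textbf{(A)} For each $t$, the set $\{(\om,P):P\in\cP(t,\om)\}$ is analytic in $\Omega\times\fP$.

\begin{lemm}\label{lem:count}
For $t\in D$ there is a sequence $\{\sigma_i\}\subset\cS_t^D$ such that $S_t(P)=\sup_iP[Y_{\sigma_i}]$ whenever $P[w]<\infty$.
\end{lemm}

Hence $S_t$ is Borel, and it is unchanged if only $\mathbf F$-stopping times are allowed. By \cite[Proposition 7.47]{BS}, $\oZ_t$ and $\E_t[f]$, $f\in\cH$, are lower semianalytic, and so $\cF^*_t$-measurable.

Let $\sigma\in\cS_0$ and $\mu\in\fP$. A \emph{selector} at $\sigma$ is an $\cF_\sigma$-measurable kernel $\nu$ with $\nu_\om\in\cP(\sigma(\om),\om)$ for $\mu$-a.e.\ $\om$. The pasted measure $\mu\otimes\nu:=\int\nu_\om\,\mu(d\om)$ agrees with $\mu$ on $\cF_\sigma$ and has conditional law $\nu$. By \cite[Proposition 7.50]{BS}, the infimum defining $\E_\sigma[f]$, or $\oZ_\sigma$, is attained $\mu$-a.s.\ up to any $\kappa>0$ by a selector.

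A \emph{mixture} of an analytic set $H\subset\fP$ is a measure $\bar P=\int P\,\pi(dP)$ with $\bar P[w]<\infty$, where $\pi$ is a probability carried by $H$. We put $G_t:=\bigcup_\om\cP(t,\om)$, which is analytic.

\subsection{Consistent Families}

A \emph{family} $\xi$ assigns to every finite Borel measure $\mu$ on $\Omega$ a $\mu$-equivalence class $\xi^\mu$ of $[0,\infty]$-valued Borel functions, in such a way that $\xi^\mu=\xi^{\mu'}$ $\mu$-a.s.\ whenever $\mu\ll\mu'$. We write $\mu[\xi]:=\mu[\xi^\mu]$. Every non-negative universally measurable function defines a family. Inequalities and countable operations are understood measure by measure, and an \emph{event} is a $\{0,1\}$-valued family. We call $\xi$ $\cF_q$-measurable if each $\xi^\mu$ has an $\cF_q$-measurable version. Countably many measures are dominated by a single one. So, in an argument involving countably many measures, a family can be treated as one Borel function.

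Let $\cC_q$ be the set of finite measures $Q$ such that $Q[w]<\infty$ and $Q[f]\ge Q[\E_q[f]]$ for all $f\in\cH$. Replacing $f$ by $\one_Af$ with $A\in\cF_q$, we see that the last condition means $Q[f|\cF_q]\ge\E_q[f]$ $Q$-a.s.\ for all $f\in\cH$. Thus $\cC_q$ is a convex cone, closed under restriction to sets of $\cF_q$. For a family $\xi\le w$, define
\begin{equation}\label{eq:hE}
(\hE_q[\xi])^\mu:=\mu\text{-}\essinf\big\{Q[\xi|\cF_q]:\ Q\in\cC_q,\ \mu\ll Q\text{ on }\cF_q\big\},
\end{equation}
and put $\hE_\sigma[\xi]:=\sum_q\one_{\{\sigma=q\}}\hE_q[\xi]$ for $\sigma\in\cS_0$.

\begin{lemm}\label{lem:hE}
Let $\xi,\xi'\le w$ be families.

\noindent{\rm(1)} $\hE_q[\xi]$ is an $\cF_q$-measurable family, equal to $\xi$ if $\xi$ is $\cF_q$-measurable. If $a>0$ and $\xi\le a\xi'$ on an $\cF_q$-measurable event, then $\hE_q[\xi]\le a\hE_q[\xi']$ on that event.

\noindent{\rm(2)} Suppose that $\xi\ge mw$ for some $m>0$. Let $\sigma\in\cS_0$ and $\mu\in\fP$ satisfy $\mu[\hE_\sigma[\xi]]<\infty$, and let $\kappa>0$. Then there is $\lambda\in\fP$ such that $\lambda=\mu$ on $\cF_\sigma$, $\one_{\{\sigma=q\}}\lambda\in\cC_q$ for all $q$, and $\lambda[\xi]\le\mu[\hE_\sigma[\xi]]+\kappa$.
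\end{lemm}

\section{The Defect of Time Consistency}\label{sec:defect}

\begin{defn}
The \emph{conditioning defect} $\dc$ and the \emph{pasting defect} $\dq$ are the smallest numbers in $[0,\infty]$ such that \eqref{eq:defect} holds for all $(t,\om)$, $P\in\cP(t,\om)$, $\sigma\in\cS_t$ and $f\in\cH$. We set $\delta:=\dc+\dq$.
\end{defn}

These numbers involve neither the reward nor a stopping problem. They are related to the tower property as follows.

\begin{prop}\label{prop:tower}
{\rm(1)} $\delta=0$ if and only if
\begin{equation}\label{eq:TC}
\E_t[f]=\E_t\big[\E_s[f]\big]\qquad\text{for all }0\le t\le s\le T\text{ and }f\in\cH .
\end{equation}
{\rm(2)} Let $w\equiv1$, and let $e$ be the supremum of $\big|\E_t[f]-\E_t[\E_\sigma[f]]\big|(\om)$ over $(t,\om)$, $\sigma\in\cS_t$ and $f\in\cH$. Then $e\le\delta\le3e$.
\end{prop}

\begin{rem}\label{rem:TV}
Let $w\equiv1$, and use the distance $\sup_A|P(A)-Q(A)|$. Since $P[\E_\sigma[f]]=\inf_\nu(P\otimes\nu)[f]$, with $\nu$ ranging over the selectors at $\sigma$, we have two criteria.

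(1) If for all $P\in\cP(t,\om)$ and $\sigma\in\cS_t$ some $P\otimes\nu$ is within distance $r$ of $P$, then $\dc\le r$. In particular, stability under conditioning gives $\dc=0$.

(2) If every such $P\otimes\nu$ is within distance $r$ of the convex hull of $\cP(t,\om)$, then $\dq\le r$.
\end{rem}

The inequalities \eqref{eq:defect} extend to families with the same constants.

\begin{lemm}\label{lem:ext}
Let $\delta<\infty$, let $\xi$ be a family with $mw\le\xi\le w$ for some $m>0$, and let $\sigma\in\cS_t$. Every mixture $\bar P$ of $G_t$ satisfies
\[
\bar P\big[\hE_t[\xi]\big]-\dq\ \le\ \bar P\big[\hE_\sigma[\xi]\big]\ \le\ \bar P[\xi]+\dc .
\]
\end{lemm}

\section{An Approximate Dynamic Programming Principle}\label{sec:dpp}

The next lemma replaces backward induction in time. It represents $\oZ$, up to the defects, as the value of a running maximum whose levels are set only at dates where that value is close to the reward.

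\begin{lemm}\label{lem:ladder}
Let $\delta<\infty$, $Y\ge0$ and $Y_T\ge mw$ for some $m>0$, and let $\eta>0$. There are Borel functions $Y_T=g_0\le\dots\le g_K=w$ and $\cF_q$-measurable families $N_q$, $q\in D$, with values in $\{0,\dots,K\}$ and $N_T=0$, such that
\[
\xi_q:=g_{\max\{N_r:\ r\in D,\ r\ge q\}}\qquad\text{and}\qquad U_q:=\hE_q[\xi_q]
\]
satisfy, for all $q\in D$,
\begin{gather}
U_q\ge Y_q,\qquad\text{and}\qquad U_q\le(1+\eta)Y_q\ \text{ on }\{N_q\ge1\},\label{eq:touch}\\
\oZ_q-\dc\ \le\ U_q\ \le\ (1+\eta)\oZ_q+\dq.\label{eq:comp}
\end{gather}
\end{lemm}

For $\tau,\sigma\in\cT_t$ we write
\[
\oZ^{\,\tau}_\sigma:=\one_{\{\tau<\sigma\}}Y_\tau+\one_{\{\tau\ge\sigma\}}\oZ_\sigma .
\]
Lemma \ref{lem:ladder} gives the two sides of a dynamic programming principle, in which families no longer appear.

\begin{prop}\label{prop:dpp}
Let $\delta<\infty$, and suppose that $Y\ge0$ or $\delta=0$. Let $t\in D$ and $\om\in\Omega$.

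\noindent{\rm(1)} For all $P\in\cP(t,\om)$, $\sigma\in\cS^D_t$ and $\e>\dc$,
\begin{equation}\label{eq:sub}
\oZ_t(\om)\le P\Big[\oZ_\sigma\vee\sup\big\{Y_q:\ q\in D\cap[t,\sigma),\ \oZ_q\le Y_q+\e\big\}\Big]+\dc+2\dq .
\end{equation}
{\rm(2)} For every $\kappa>0$ there is a mixture $\bar P$ of $\cP(t,\om)$ such that, for all $\tau\in\cT_t$ and $\sigma\in\cS_t^D$,
\begin{equation}\label{eq:super}
\E_t\big[\oZ^{\,\tau}_\sigma\big](\om)\le\bar P\big[\oZ^{\,\tau}_\sigma\big]\le\oZ_t(\om)+2\dc+\dq+\kappa .
\end{equation}
\end{prop}

\section{Robust Optimal Stopping}\label{sec:main}

For $t\in D$ and $\e>\dc$, define
\[
\tau^\e_t:=\inf\{q\in D\cap[t,T]:\ \oZ_q\le Y_q+\e\},\qquad \tau^*_t:=\lim_{\e\downarrow\dc}\tau_t^\e .
\]
The limit is increasing, and all these times belong to $\cT_t$.

\begin{thm}\label{thm:main}
Let {\rm(A)} hold and $\delta<\infty$. Let $Y$ be a reward, non-negative unless $\delta=0$. For all $t\in D$ and $\gamma\in\cS_t^D$, the following hold at every $\om\in\Omega$.

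\noindent{\rm(1)} $\E_t[\oZ_\gamma]\le\oZ_t+2\delta$.

\noindent{\rm(2)} $\E_t[Y_{\tau^\e_t}]\ge\oZ_t-2\delta-(\e-\dc)$ for every $\e>\dc$. Consequently
\[
0\le\oZ_t-\uZ_t\le2\delta .
\]
{\rm(3)} If the paths of $Y$ are left upper semicontinuous, then
\begin{equation}\label{eq:mart}
\Big|\E_t\big[\oZ^{\,\tau^*_t}_\gamma\big]-\oZ_t\Big|\le2\delta,\qquad\text{and in particular}\qquad \E_t[Y_{\tau^*_t}]\ge\oZ_t-2\delta .
\end{equation}
In neither inequality of \eqref{eq:mart} can $2$ be replaced by a smaller constant.
\end{thm}

\begin{cor}\label{cor:exact}
Let {\rm(A)} and \eqref{eq:TC} hold. Then $\oZ=\uZ$ for every reward, and $\tau^*_t$ is optimal if $Y$ is left upper semicontinuous. If, in addition, $\oZ$ is $\mathbf F$-adapted with continuous paths, then $\tau^*_t=\inf\{s\ge t:\oZ_s=Y_s\}$ is an $\mathbf F$-stopping time, and
\[
\E_t[\oZ_\gamma]\le\oZ_t=\E_t\big[\oZ_{\tau^*_t\wedge\gamma}\big]\qquad\text{for all $\mathbf F$-stopping times }\gamma\in\cT_t .
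\]
\end{cor}

The last display is the conclusion of \cite[Theorem 5.1]{BY}. No growth condition on $Y$ and no right-continuity of augmented filtrations is needed here. We turn to the best bound for the gap itself.

\begin{thm}\label{thm:gap}
Let $w\equiv1$ and $0\le Y\le1$, and fix $(t,\om)$. Then
\begin{equation}\label{eq:gap}
\oZ_t(\om)-\uZ_t(\om)\le\dc+\dq
\end{equation}
in each of the following cases.

\noindent{\rm(a)} Every $\E_s$ maps bounded uniformly continuous functions to uniformly continuous functions, $\cP(t,\om)$ is tight, and $Y$ satisfies the condition of \cite{BY}: for some modulus of continuity $\rho_0$,
\begin{equation}\label{eq:Y}
Y_{s}(\om_1)-Y_{s'}(\om_2)\le\rho_0\big(s'-s+\|\om_1(\cdot\wedge s)-\om_2(\cdot\wedge s')\|_T\big),\qquad s\le s',\ \om_1,\om_2\in\Omega .
\end{equation}
In this case {\rm(A)} is not required, \eqref{eq:defect} is needed only at the given $(t,\om)$ and for uniformly continuous $f$, and the stopper may be restricted to $\cS_t$.

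\noindent{\rm(b)} {\rm(A)} holds and $\cP(t,\om)$ is dominated by a probability.

\noindent{\rm(c)} {\rm(A)} holds and the axiom of projective determinacy is assumed.

\smallskip\noindent Equality in \eqref{eq:gap} occurs for every value of $\delta$ in $(0,1/3]$, and neither coefficient on the right can be lowered.
\end{thm}

\begin{rem}
(1) The defect is the right measure of the error for each individual class. Let $w\equiv1$ and $\dc<c<1$, and take $Y=0$ on $[0,T)$ and $Y_T=c+(1-c)f$ with $f\in\cH$. Then $\oZ=c+(1-c)\E[f]$ and $\tau^*_t=T$. By Proposition \ref{prop:tower}(2), the supremum of the first expression in \eqref{eq:mart}, over all dates and all left upper semicontinuous rewards with values in $[0,1]$, lies between $(1-\dc)\delta/3$ and $2\delta$.

(2) If $P^*$ attains $\oZ_0$, then \eqref{eq:mart} gives $P^*[Y_\tau]\le P[Y_{\tau^*_0}]+2\delta$ for all $\tau\in\cT_0$ and $P\in\cP(0,\om)$. So $(\tau^*_0,P^*)$ is a $2\delta$-saddle point.

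(3) The pasting condition of \cite{BY} refers to one fixed reward, and (A) is not assumed there. So the hypotheses of Corollary \ref{cor:exact} are not a formal consequence of theirs. They hold for the classes of \cite{NvH,NZ}, by \cite[Theorem 2.3]{NvH}.

(4) We do not know whether \eqref{eq:gap} follows from (A) alone in ZFC. By case (c), no counterexample can be given unless projective determinacy is inconsistent. That axiom is used nowhere else in the paper.
\end{rem}

\section{Examples}\label{sec:ex}

In this section $w\equiv1$.

\subsection{Volatility Uncertainty with a Discretely Revised Drift}

Fix $h,L>0$ and a non-empty bounded Borel set $\mathbb A$ of symmetric matrices $a\ge I$. Let $\cP(t,\om)$ consist of the laws under which $B$ follows $\om$ up to $t$ and is then a semimartingale with drift $b_r\,dr$ and quadratic variation $a_r\,dr$, subject to the following conditions up to null sets: $a_r\in\mathbb A$, $|b_r|\le L$, and $r\mapsto b_r$ is constant on each cell $[t,T]\cap[kh,(k+1)h)$. This class is non-dominated unless $\mathbb A$ is a singleton. It is not stable under pasting inside a cell.

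\begin{prop}\label{prop:drift}
This class satisfies {\rm(A)}, $\dc=0$ and $\dq\le L\sqrt h$. Hence $\oZ-\uZ\le2L\sqrt h$ for every reward with values in $[0,1]$.
\end{prop}

\subsection{Optimality of the Constants}

\begin{prop}\label{prop:sharp}
Let $p\in(0,1/3]$ and $y:=(1-2p)/(1-p)$. Each of the following occurs for some class and some Lipschitz reward with values in $[0,1]$ that satisfy both {\rm(a)} and {\rm(b)} of Theorem \ref{thm:gap}:

\noindent{\rm(1)} $\dc=0$, $\dq=p$ and $\oZ_0-\uZ_0=p$;

\noindent{\rm(2)} $\dc\le p$, $\dq=0$ and $\oZ_0-\uZ_0\ge py$;

\noindent{\rm(3)} $\dc=0$, $\dq\le p$ and $\oZ_0-\E_0[Y_{\tau^*_0}]\ge2p-3p^2$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the results in Section \ref{sec:prelim}}

\pf{Lemma \ref{lem:count}}
Given $\tau\in\cT_t$, let $\tau^{(j)}$ be the first point of $D_j$ strictly after $\tau$, or $T$ if $\tau=T$. Then $P[Y_{\tau^{(j)}}]\to P[Y_\tau]$. For $q\in D_j\setminus\{T\}$ we have $\{\tau^{(j)}\le q\}=\{\tau<q\}$. So $\tau^{(j)}$ is $P$-a.s.\ of the form $\min\{q\in D_j\cap[t,T]:\om\in A_q\}\wedge T$ with $A_q\in\cF_q$. Each $A_q$ can be approximated in $P$-measure from a fixed countable algebra generating $\cF_q$. The stopping times obtained from these algebras form the required sequence. \qed

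\pf{Lemma \ref{lem:hE}}
\step{1} The set in \eqref{eq:hE} is not empty: if $\nu$ is a selector at $q$, one can take $Q=\int\nu_\om[w]^{-1}\nu_\om\,\mu(d\om)$. Let $\mu\ll\mu'$. Every measure admissible in \eqref{eq:hE} for $\mu'$ is admissible for $\mu$. Conversely, let $Q$ be admissible for $\mu$ and $Q'$ for $\mu'$. Let $A\in\cF_q$ be the set where the density of $Q$ with respect to $Q+Q'$ on $\cF_q$ is positive. Then $Q+\one_{A^c}Q'$ is admissible for $\mu'$, it has the same conditional expectations as $Q$ on $A$, and $\mu(A^c)=0$. So $\hE_q[\xi]$ is a family. The other assertions of (1) hold for each $Q[\,\cdot\,|\cF_q]$ and pass to the essential infimum.

\step{2} Fix a value $q$ of $\sigma$. The essential infimum is the infimum along a sequence $\{Q_n\}$ of admissible measures. Up to a $\mu$-null set, partition $\{\sigma=q\}$ into sets $A_n\in\cF_q$ on which $Q_n[\xi|\cF_q]\le\hE_q[\xi]+\kappa$. Let $\varphi_n:=d\mu/dQ_n$ on $\cF_q$, and put $\lambda_q:=\sum_n\one_{A_n}\varphi_nQ_n$. Then $\lambda_q=\one_{\{\sigma=q\}}\mu$ on $\cF_q$, and
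\[
m\lambda_q[w]\le\lambda_q[\xi]\le\mu\big[\one_{\{\sigma=q\}}(\hE_q[\xi]+\kappa)\big]<\infty .
\]
The inequalities $Q_n[f|\cF_q]\ge\E_q[f]$ now show that $\lambda_q\in\cC_q$. Take $\lambda:=\sum_q\lambda_q$. \qed

\subsection{Proofs of the results in Section \ref{sec:defect}}

\pf{Proposition \ref{prop:tower}}
Taking the infimum over $P$ in \eqref{eq:defect} shows that $\delta=0$ implies \eqref{eq:TC}, and that $e\le\delta$. For the converse statements, fix $P\in\cP(t,\om)$, $\sigma\in\cS_t$ and $f\in\cH$. Choose $\cF_\sigma$-measurable functions with $0\le u\le\E_\sigma[f]\le v\le\infty$ everywhere and $u=v$ $P$-a.s.

\step{1} Assume \eqref{eq:TC}. It extends to positive multiples of members of $\cH$. For a value $s$ of $\sigma$, the function $g:=n+\one_{\{\sigma=s\}}(f-u\wedge n)$ satisfies $\E_s[g]\ge n$. Hence $P[g]\ge\E_t[g](\om)\ge n$. Summing over $s$ and letting $n\to\infty$ gives $P[u]\le P[f]$. So $\dc=0$.

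Next let $f_n:=\one_{\{v\le n\}}v+\one_{\{v>n\}}f$. Pass from $f$ to $f_n$ by changing the function on one set $\{\sigma=s,\,v\le n\}\in\cF_s$ at a time. Such a change does not decrease $\E_s$ anywhere, so by \eqref{eq:TC} it does not decrease $\E_t$. Therefore $\E_t[f](\om)\le P[f_n]\to P[v]$, and $\dq=0$.

\step{2} Let $w\equiv1$. Clearly $\dq\le e$. The function $g:=(1+f-u)/2\in\cH$ satisfies $\E_\sigma[g]\ge1/2$. So $P[g]\ge\E_t[g](\om)\ge1/2-e$, which means $P[u]\le P[f]+2e$. Thus $\dc\le2e$. \qed

\pf{Lemma \ref{lem:ext}}
For $P\in\cP(t,\om)$ we have $\E_t[f](\om)=P[\E_t[f]]$. Integrating \eqref{eq:defect} therefore gives
\[
\bar P[\E_t[f]]-\dq\le\bar P[\E_\sigma[f]]\le\bar P[f]+\dc,\qquad f\in\cH .
\]
Lemma \ref{lem:transfer} with $\mu=\lambda=\bar P$ yields the second inequality of the lemma. In particular $\bar P[\hE_\sigma[\xi]]<\infty$. Let $\lambda$ be given by Lemma \ref{lem:hE}(2) for $\mu=\bar P$. For $f\in\cH$,
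\[
\lambda[f]\ge\lambda[\E_\sigma[f]]=\bar P[\E_\sigma[f]]\ge\bar P[\E_t[f]]-\dq .
\]
Lemma \ref{lem:transfer}, at the constant time $t$, gives $\bar P[\hE_t[\xi]]\le\lambda[\xi]+\dq\le\bar P[\hE_\sigma[\xi]]+\kappa+\dq$. Let $\kappa\to0$. \qed

\subsection{Proofs of the results in Section \ref{sec:dpp}}

\pf{Lemma \ref{lem:ladder}}
\step{1} \emph{We construct the levels and prove \eqref{eq:touch}.}
Choose $K\ge1$ with $(1+\eta)^{-K}\le m$, and put $g_k:=Y_T\vee(1+\eta)^{k-K}w$. Then $g_0=Y_T$, $g_K=w$ and $g_{k+1}\le(1+\eta)g_k$. For $k=K-1,\dots,0$ in turn, define for all $q\in D\setminus\{T\}$
\begin{equation}\label{eq:rec}
\zeta^k_q:=g_k\vee\sup\big\{g_{l+1}:\ k<l<K,\ R^l_r\text{ occurs for some }r\in D\cap[q,T)\big\},\qquad
R^k_q:=\big\{\hE_q[\zeta^k_q]<Y_q\big\}.
\end{equation}
Each $R^k_q$ is an $\cF_q$-measurable event. Let $N_q$ be the largest $k+1$ such that $R^k_q$ occurs, and $N_q:=0$ if there is none or if $q=T$. Note that $U_T=\xi_T=Y_T$, that $mw\le\xi_q\le w$, and that $\xi_q$ is non-increasing in $q$.

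Let $q<T$. We use Lemma \ref{lem:hE}(1) three times. On $\{N_q=K\}$ we have $\xi_q=w\ge Y_q$, so $U_q\ge Y_q$. On $\{N_q=k\}$ with $k<K$, the event $R^k_q$ fails and $\xi_q\ge\zeta^k_q$, so $U_q\ge\hE_q[\zeta^k_q]\ge Y_q$. On $\{N_q=k+1\}$, the event $R^k_q$ occurs and $\xi_q=g_{k+1}\vee\zeta_q^k\le(1+\eta)\zeta^k_q$, so $U_q\le(1+\eta)Y_q$. This proves \eqref{eq:touch}.

\step{2} \emph{We show that $U$ loses at most $\dq$ before it comes close to $Y$.}
Let $t\in D$ and $\sigma\in\cS^D_t$, and let $\bar P$ be a mixture of $G_t$. Call $q\in D\cap[t,T)$ a \emph{record} if $N_q\ge1$ and $N_q\ge N_r$ for all $r\in D\cap[t,q]$. Consider the $\cF_q$-measurable event that either $q$ is a record or $N$ vanishes on $D\cap[t,q)$. On this event $\xi_t=\xi_q$, and hence $\hE_q[\xi_t]=U_q$.

Choose $\cF_q$-measurable versions of the $N_q$ under $\bar P$. Define $\rho_j\in\cS_t^D$ as follows. It is the first record in $D_j\cap[t,\sigma)$ if there is one. It equals $\sigma$ if $N$ vanishes on $D\cap[t,\sigma)$. On the remaining set, which we call $E_j$, it equals $T$.

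As $N$ takes finitely many values, a positive supremum of $N$ over $D\cap[t,\sigma)$ is attained, and any date attaining it is a record. Therefore $E_j\downarrow\emptyset$. Off $E_j$ we have $\hE_{\rho_j}[\xi_t]=U_{\rho_j}$, and on $E_j$ we have $\hE_{\rho_j}[\xi_t]=\xi_t\le w$. Lemma \ref{lem:ext} and \eqref{eq:touch} give
\begin{equation}\label{eq:record}
\bar P[U_t]\le\liminf_{j\to\infty}\bar P\big[\one_{E_j^c}U_{\rho_j}\big]+\dq,\qquad\text{where }U_{\rho_j}\le(1+\eta)Y_{\rho_j}\text{ on }\{\rho_j<\sigma\}.
\end{equation}
Since $U_T=Y_T$ and $Y\ge0$, the choice $\sigma=T$ yields
\begin{equation}\label{eq:recordT}
\bar P[U_t]\le(1+\eta)\liminf_{j\to\infty}\bar P[Y_{\rho_j}]+\dq .
\end{equation}

\step{3} \emph{We prove the upper bound in \eqref{eq:comp}.}
Let $\mu\in\fP$, and take a selector at $t$ with $S_t(\nu_\om)\le\oZ_t(\om)+\kappa$ $\mu$-a.s. Let $A\in\cF_t$ be a set of positive measure on which $\nu_\om[w]$ is bounded, and put $\mu_A:=\mu(\,\cdot\,|A)$. Then $\mu_A\otimes\nu$ is a mixture of $G_t$ that agrees with $\mu_A$ on $\cF_t$. By \eqref{eq:recordT},
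\[
\mu_A[U_t]\le(1+\eta)\big(\mu_A[\oZ_t]+\kappa\big)+\dq .
\]
As $A$ and $\kappa$ are arbitrary, $U_t\le(1+\eta)\oZ_t+\dq$ $\mu$-a.s.

\step{4} \emph{We prove the lower bound in \eqref{eq:comp}.}
Let $Q\in\cC_t$ be a probability. For $f\in\cH$ we have $\inf_{P\in G_t}P[f]\le Q[\E_t[f]]\le Q[f]$. By Lemma \ref{lem:moko} there is a mixture $\bar P=\int P\,\pi(dP)$ of $G_t$ with $(\bar P-Q)^+[w]\le\kappa$.

Using Lemma \ref{lem:count}, split $\pi$ according to the first $i$ for which $P[Y_{\sigma_i}]\ge S_t(P)-\kappa$. This writes $\bar P=\sum_i\alpha_i\bar P_i$ as a countable convex combination of mixtures of $G_t$. Every $P\in G_t$ satisfies $P[\oZ_t]\le S_t(P)$. Moreover $Y_q\le U_q\le\hE_q[\xi_t]$ for $q\ge t$. So Lemma \ref{lem:ext} gives
\[
\bar P[\oZ_t]\le\sum_i\alpha_i\bar P_i\big[\hE_{\sigma_i}[\xi_t]\big]+\kappa\le\bar P[\xi_t]+\dc+\kappa\le Q[\xi_t]+\dc+2\kappa .
\]
Since $\bar P$ and $Q$ are probabilities and $w\ge1$, we also have $Q[\oZ_t\wedge n]\le\bar P[\oZ_t]+n\kappa$. Letting $\kappa\to0$ and then $n\to\infty$ yields $Q[\oZ_t]\le Q[\xi_t]+\dc$. Apply this to the normalized restrictions of any $Q\in\cC_t$ to sets of $\cF_t$. It follows that $\oZ_t\le Q[\xi_t|\cF_t]+\dc$ $Q$-a.s. By \eqref{eq:hE}, $\oZ_t\le U_t+\dc$. \qed

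\pf{Proposition \ref{prop:dpp}}
Denote the integrand in \eqref{eq:sub} by $\Theta$. It satisfies $|\Theta|\le w+\E_\sigma[w]$, and this bound is $P$-integrable because $\dc<\infty$. In the first two steps we assume $Y\ge0$ and $Y_T\ge mw$, and use Lemma \ref{lem:ladder}.

\step{1} Apply \eqref{eq:record} with $\bar P=P$. Off $E_j$ there are two cases. If $\rho_j=\sigma$, then $U_{\rho_j}\le(1+\eta)\Theta+\dq$ by \eqref{eq:comp}. If $\rho_j=q<\sigma$, then $U_q\le(1+\eta)Y_q$ and
\[
\oZ_q\le U_q+\dc\le Y_q+\eta w+\dc ,
\]
so that $Y_q\le\Theta$ on $\{\eta w\le\e-\dc\}$. Since $\Theta\ge0$ and $\oZ_t(\om)\le P[U_t]+\dc$, we obtain
\[
\oZ_t(\om)\le(1+\eta)P\big[\Theta+w\one_{\{\eta w>\e-\dc\}}\big]+\dc+2\dq .
\]
Letting $\eta\to0$ proves \eqref{eq:sub}.

\step{2} Apply Lemma \ref{lem:hE}(2) at time $t$ with $\mu=\di{\om}$. Together with \eqref{eq:comp}, it gives a probability $\lambda\in\cC_t$, equal to $\di{\om}$ on $\cF_t$, such that $\lambda[\xi_t]\le(1+\eta)\oZ_t(\om)+\dq+\eta$. We have $\E_t[f](\om)\le\lambda[f]$ for $f\in\cH$. So Lemma \ref{lem:moko} gives a mixture $\bar P$ of $\cP(t,\om)$ with $\bar P[\xi_t]\le\lambda[\xi_t]+\eta$.

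Given $\tau$ and $\sigma$, let $\theta_j:=\tau^{(j)}\wedge\sigma$, with $\tau^{(j)}$ as in the proof of Lemma \ref{lem:count}. It is $\bar P$-a.s.\ equal to a member of $\cS^D_t$. It equals $\sigma$ on $\{\tau\ge\sigma\}$ and decreases to $\tau$ elsewhere. By \eqref{eq:touch} and \eqref{eq:comp},
\[
\one_{\{\tau<\sigma\}}Y_{\theta_j}+\one_{\{\tau\ge\sigma\}}\oZ_\sigma\le U_{\theta_j}+\dc\le\hE_{\theta_j}[\xi_t]+\dc .
\]
Use Lemma \ref{lem:ext} and let $j\to\infty$ to get $\bar P[\oZ^{\,\tau}_\sigma]\le(1+\eta)\oZ_t(\om)+2\dc+\dq+2\eta$. For small $\eta$ this is the second inequality in \eqref{eq:super}. The first holds for every mixture of $\cP(t,\om)$.

\step{3} \emph{We remove the extra assumptions.}
If $Y\ge0$, let $Y^n$ be obtained by replacing $Y_T$ with $Y_T\vee(w/n)$. Its upper envelope $\oZ^n$ decreases to $\oZ$, because $P[\sup_s(Y^n_s-Y_s)]\to0$ for each $P$ in the class. As $\oZ^n\ge\oZ$, the set of dates in \eqref{eq:sub} for $Y^n$ is contained in that for $Y$. So the corresponding integrands satisfy $\limsup_n\Theta^n\le\Theta$, and Fatou's lemma gives \eqref{eq:sub}. For \eqref{eq:super}, use the mixture obtained for $Y^n$ and $\kappa/2$, where $n$ is so large that $\oZ^n_t(\om)\le\oZ_t(\om)+\kappa/2$.

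If $\delta=0$ and $Y$ is signed, take $Y^n:=Y\vee(-n)$. Then $Y^n+n$ is a non-negative reward for the weight $(n+1)w$, whose defects also vanish. Hence the proposition holds for $Y^n$. Since $Y^n=Y$ on $\{w\le n\}$, the same limit argument applies. \qed

\subsection{Proofs of the results in Section \ref{sec:main}}

\pf{Theorem \ref{thm:main}}
Taking $\tau=T$ in \eqref{eq:super} proves (1). Taking $\tau=\tau^*_t$ proves $\E_t[\oZ_\gamma^{\,\tau^*_t}]\le\oZ_t+2\delta$.

Fix $P\in\cP(t,\om)$ and $\e>\dc$. Let $\tau_j$ be the first $q\in D_j\cap[t,T]$ with $\oZ_q\le Y_q+\e$. Then $\tau_j\downarrow\tau^\e_t$, and $\sigma:=\gamma\wedge\tau_j$ is $P$-a.s.\ equal to a member of $\cS^D_t$. Consider the integrand of \eqref{eq:sub} for this $\sigma$. It is at most $w+\E_\gamma[w]+\e$. On $\{\gamma\le\tau^\e_t\}$ it equals $\oZ_\gamma$. On $\{\tau^\e_t<\gamma\}$ it is, for large $j$, at most $\e+\sup\{Y_s:\tau^\e_t\le s\le\tau_j\}$. By right-continuity and Fatou's lemma,
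\begin{equation}\label{eq:eps}
\oZ_t(\om)\le P\big[\oZ_\gamma^{\,\tau_t^\e}\big]+\e+\dc+2\dq=P\big[\oZ_\gamma^{\,\tau_t^\e}\big]+2\delta+(\e-\dc).
\end{equation}
Since $\oZ^{\,\tau}_T=Y_\tau$, the choice $\gamma=T$ proves (2).

Now let $Y$ be left upper semicontinuous. Then $\limsup_{\e\downarrow\dc}\oZ_\gamma^{\,\tau^\e_t}\le\oZ_\gamma^{\,\tau^*_t}$. Indeed, this is clear on $\{\tau^*_t\ne\gamma\}$, and on $\{\tau^*_t=\gamma\}$ it follows from $\limsup Y_{\tau^\e_t}\le Y_\gamma\le\oZ_\gamma$. Fatou's lemma in \eqref{eq:eps} completes the proof of \eqref{eq:mart}. The constant is optimal by Proposition \ref{prop:sharp}(3), with $p\to0$. \qed

\pf{Corollary \ref{cor:exact}}
We have $\delta=0$ by Proposition \ref{prop:tower}, so the first assertions follow from Theorem \ref{thm:main}.

Under the additional hypothesis, $\oZ-Y$ is non-negative, right-continuous and lower semicontinuous. It is at most $\e$ at $\tau^\e_t$, so it vanishes at $\tau^*_t$. By right-continuity it has no zero in $[t,\tau^\e_t)$. Hence $\tau^*_t$ is its first zero in $[t,T]$. The event $\{\tau^*_t\le s\}$ says that its infimum over $(D\cap[t,s])\cup\{s\}$ is zero, so it belongs to $\cF_s$. Also $\oZ^{\,\tau^*_t}_\gamma=\oZ_{\tau^*_t\wedge\gamma}$.

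Given $\gamma$, take $\gamma_j\in\cS^D_t$ with $\gamma_j\downarrow\gamma$. Fatou's lemma under the mixture in \eqref{eq:super}, which does not depend on $j$, gives $\E_t[\oZ_\gamma]\le\oZ_t$. The same holds with $\tau^*_t\wedge\gamma$ in place of $\gamma$. For $P\in\cP(t,\om)$ we have $-w\le\oZ_{\gamma_j}\le P[w|\cF_{\gamma_j}]$ a.s., because $\dc=0$. So uniform integrability allows us to pass to the limit in $\oZ_t(\om)\le P[\oZ_{\tau^*_t\wedge\gamma_j}]$. \qed

\pf{Theorem \ref{thm:gap}}
\step{a} By \eqref{eq:Y}, each $Y_s$ is uniformly continuous. Fix $\kappa\in(0,1)$ and a grid $t=t_0<\dots<t_n=T$ of mesh $h$, and put $X:=(1-\kappa)Y$. Starting from $f_n:=X_T$, define backwards
\[
c_i:=\E_{t_i}[f_{i+1}],\qquad a_i:=1\wedge\frac{1-X_{t_i}}{1-c_i},\qquad f_i:=1-a_i(1-f_{i+1}).
\]
By induction, these functions are uniformly continuous, $\kappa\le a_i\le1$, and $0\le f_{i+1}\le f_i\le1-\kappa^{n-i+1}$. Since $a_i$ is $\cF_{t_i}$-measurable, $\E_{t_i}[f_i]=c_i\vee X_{t_i}$. Hence $f:=f_0$ satisfies $\E_{t_i}[f]\ge X_{t_i}$ for all $i$.

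Let $\hat\sigma$ be the first $t_i$ with $a_i<1$, or $T$ if there is none. On $\{\hat\sigma=t_i\}$ we have $f=f_i$, so $\E_{\hat\sigma}[f]=X_{\hat\sigma}$. For $P\in\cP(t,\om)$ and any grid-valued $\mathbf F$-stopping time $\sigma$, \eqref{eq:defect} now gives
\[
P[X_\sigma]\le P[f]+\dc\qquad\text{and}\qquad \E_t[f](\om)\le P[X_{\hat\sigma}]+\dq .
\]
By \eqref{eq:Y}, rounding a stopping time up to the grid lowers its expected reward by at most
\[
r(h):=\sup_{P\in\cP(t,\om)}P\Big[1\wedge\rho_0\Big(h+\sup_{|s-s'|\le h}|B_s-B_{s'}|\Big)\Big],
\]
and $r(h)\to0$ as $h\to0$ by tightness. Thus
\[
\oZ_t(\om)\le\E_t[f](\om)+\dc+\kappa+r(h)\le\E_t[Y_{\hat\sigma}](\om)+\delta+\kappa+r(h).
\]
Let $\kappa,h\to0$.

\step{b} Take $t\in D$ and $m\in(0,1)$, and apply Lemma \ref{lem:ladder} to the reward with $Y_T$ replaced by $Y_T\vee m$. Choose $\cF_q$-measurable versions of the $N_q$ under the dominating probability. They are versions under every $P\in\cP(t,\om)$. Put
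\[
\tau:=\inf\{q\in D\cap[t,T):N_q\ge1\}\wedge T\in\cT_t .
\]
No record precedes $\tau$, and for every $s>\tau$ with $s\le T$ there is a record before $s$. So the times $\rho_j$ in \eqref{eq:recordT} decrease to $\tau$. By \eqref{eq:comp} and \eqref{eq:recordT},
\[
\oZ_t(\om)-\dc\le P[U_t]\le(1+\eta)(P[Y_\tau]+m)+\dq\qquad\text{for all }P\in\cP(t,\om).
\]
Take the infimum over $P$ and let $m,\eta\to0$.

\step{c} Under projective determinacy, projective sets are universally measurable and admit projective uniformizations \cite[Sections 38 and 39]{Ke}. Let $0\le f\le1$ be projective. Then $P[f]>c$ if and only if $P[g]>c$ for some step function $g\le f$ built from finitely many compact sets. So $P\mapsto P[f]$ and $\E_q[f]$ are projective, and their complexity is bounded in terms of that of $f$ alone.

We claim that $\hE_q[f]=\E_q[f]$. For $Q\in\cC_q$, a majorant $f'\in\cH$ of $f$ with $f'=f$ $Q$-a.s.\ gives $Q[f|\cF_q]\ge\E_q[f']\ge\E_q[f]$. Conversely, given $\mu\in\fP$, uniformization and a modification on a $\mu$-null set provide a selector with $\nu_\om[f]\le\E_q[f](\om)+\kappa$ $\mu$-a.s., and $\mu\otimes\nu$ is admissible in \eqref{eq:hE}. This proves the claim.

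By induction over the finitely many levels in \eqref{eq:rec}, every $R^k_q$ is therefore a projective set depending only on $\om|_{[0,q]}$, of complexity bounded uniformly in $q$. So the $N_q$ are $\cF^*_q$-measurable functions, and the argument of b) applies.

The statements about optimality are parts (1) and (2) of Proposition \ref{prop:sharp}. \qed

\subsection{Proofs of the results in Section \ref{sec:ex}}

\pf{Proposition \ref{prop:drift}}
We use two results of Neufeld and Nutz. The semimartingale laws with absolutely continuous characteristics form a Borel set, and $(b,a)$ has a version that is jointly Borel in $(P,r,\om)$ \cite{NN1}. This gives (A). Moreover, conditional laws inherit the characteristics, and a pasted law is a semimartingale law whose characteristics are concatenated \cite[Sections 3 and 4]{NN2}. In particular the class is stable under conditioning, so $\dc=0$.

Let $P\in\cP(t,\om)$, and let $Q=P\otimes\nu$ be pasted at $\sigma\in\cS_t$. Denote by $(b,a)$ its characteristics and by $M$ the martingale part of $B$. The law $Q$ meets all the requirements for membership in $\cP(t,\om)$, except that $b$ may jump at $\sigma$ when $\sigma$ lies inside a cell. In that case let $\sigma^+$ be the end of the cell and $\bar b$ the value of the drift on the cell before $\sigma$, and set $\theta_r:=(\bar b-b_r)\one_{[\sigma,\sigma^+)}(r)$. Otherwise set $\theta:=0$.

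Let $dP'/dQ$ be the stochastic exponential of $\int\theta^\top a^{-1}dM$. By Girsanov's theorem $P'\in\cP(t,\om)$. The relative entropy of $P'$ with respect to $Q$ is $\frac12P'[\int\theta^\top a^{-1}\theta\,dr]\le2L^2h$. By Pinsker's inequality, the distance between $P'$ and $Q$ is at most $L\sqrt h$. Apply Remark \ref{rem:TV} and Theorem \ref{thm:main}. \qed

\pf{Proposition \ref{prop:sharp}}
\step{0} \emph{We embed a finite game in the path space.}
Let $d=1$, $n\in\{2,3\}$ and $T=2n-1$. During round $i$, which is the interval $[2i-2,2i-1]$, the path moves with a constant slope $x_i\in\{-1,0,1\}$. During the pause $[2i-1,2i]$ it is constant. We shall specify compact sets $\Gamma_i$ of laws of $(x_i,\dots,x_n)$.

Let $\cP(0,\om)$ be the image of $\Gamma_1$. For $t\in(2i-2,2i]$, a member of $\cP(t,\om)$ first completes round $i$, if it is unfinished, with the average slope of $\om$ in that round so far, truncated to $[-1,1]$. It then pauses and draws the remaining slopes from a law in $\Gamma_{i+1}$. The truncated average does not change along this continuation, and for fixed $t$ it is Lipschitz in $\om$. So (A) holds, $\E_t$ preserves uniform continuity, and each $\cP(t,\om)$ is carried by finitely many paths. Conditioning and pasting act only on the laws of the slopes not yet drawn. Hence Remark \ref{rem:TV} can be checked on the sets $\Gamma_i$.

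Let $\varphi\ge0$ be Lipschitz, vanish during the rounds, and have maximum $y_i\le1$ on the $i$-th pause, attained at its midpoint. Put
\[
Y_t(\om):=\Big(\varphi(t)(1-\|\om\|_t)^+\Big)\vee\Big(1\wedge\max_{s\le t}\big(\om(s)+\min_{r\le s}\om(r)\big)\Big).
\]
This reward is Lipschitz in $t$ and the stopped path. As long as all slopes are $0$, it offers $y_i$ in the $i$-th pause. If the first non-zero slope is $1$, it rises to $1$ and stays there. If the first non-zero slope is $-1$, it is $0$ from the start of that round on.

Let $\Gamma$ be the set of all laws on $\{-1,1\}$, and put
\[
\alpha_\pm:=p\di{\pm1}+(1-p)\di0,\qquad P_1:=\alpha_-\times\di1,\qquad P_2:=\alpha_+\times\di{-1}.
\]

\step{1} Take $n=2$, $y_1=y$, $\Gamma_2=\Gamma$ and $\Gamma_1=\{P_1,P_2\}$. The class is stable under conditioning. Every pasted law is at least $(1-p)\di0\times\beta$ for some $\beta\in\Gamma$, and so is $\beta(1)P_1+\beta(-1)P_2$. Hence $\dq\le p$.

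We have $S_0(P_1)=1-p$ and $S_0(P_2)=p+(1-p)y=1-p$. The paths with slopes $(0,1)$ and $(0,-1)$ agree up to time $2$, so any $\tau\in\cT_0$ is smaller than $2$ on both or on neither. In the first case $P_1[Y_\tau]\le(1-p)y=1-2p$. In the second case $P_2[Y_\tau]\le p\le1-2p$. Thus $\oZ_0-\uZ_0\ge p$, and \eqref{eq:gap} forces $\oZ_0-\uZ_0=\dq=p$.

\step{2} Take $n=2$, $y_1=y$ and $\Gamma_2=\{\di1\}$. Let $\Gamma_1$ consist of
\[
\di{0,1},\qquad(1-p)\di{1,1}+p\di{0,1},\qquad(1-p)\di{1,1}+p\di{0,-1}.
\]
Pasting at a positive time either leaves a law unchanged or turns the third law into the second. So $\dq=0$ and $\dc\le p$. Here $\oZ_0=1-p+py$. The two cases in 1), tested against the first and the third law respectively, give $\uZ_0\le y\vee(1-p)=1-p$.

\step{3} Take $n=3$, $y_2=y$ and $y_1:=1-2p+p^2/(1-p)\le1-p$. With $P_3:=yP_1+(1-y)P_2$, let
\begin{gather*}
\Gamma_3:=\Gamma,\qquad\Gamma_2:=\{P_1,P_2,P_3\}\cup\{\di1\times\beta:\beta\in\Gamma\},\\
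\Gamma_1:=\{\di0\times P_1,\ \di0\times P_2\}\cup\big\{\alpha\times\di1\times\beta:\ \alpha\in\{\di0,\alpha_-\},\ \beta\in\Gamma\big\}.
\end{gather*}
The class is stable under conditioning. As in 1), pasting $P_1$, $P_2$ or $P_3$ before the last round gives a law within distance $p$ of the convex hull of $\{P_1,P_2\}$, while $\{\di1\times\beta:\beta\in\Gamma\}$ is stable under such pasting. The convex hull of $\Gamma_1$ contains $\di0\times Q$ for every $Q\in\Gamma_2$. Finally, after pasting $\alpha\times\di1\times\beta$ at a positive time, the event $\{x_1=0\}$ has probability at least $1-p$, and the conditional law on it lies in $\Gamma_2$. These facts give $\dq\le p$.

As in 1), $\oZ_0=1-p$. Under $P_3$, stopping in the second pause on the zero path and continuing there have the same value, $(1-y)p+(1-p)y=y_1$. The other laws in $\Gamma_2$ have value at least $1-p$. So $\oZ=y_1$ on the zero path throughout the first pause, and $\tau^*_0\le3/2$ on $\{x_1=0\}$. Testing against $\alpha_-\times\di1\times\beta$ gives $\E_0[Y_{\tau^*_0}]\le(1-p)y_1$. Therefore
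\[
\oZ_0-\E_0[Y_{\tau^*_0}]\ge(1-p)(1-y_1)=2p-3p^2 .
\]
This completes the proof. \qed

\appendix
\section{Appendix: Technical Lemmata}

\begin{lemm}\label{lem:moko}
Let $H\subset\fP$ be non-empty and analytic, let $\lambda\in\fP$, and let $w$ be integrable under $\lambda$ and under each member of $H$. Suppose that $c\in[0,\infty)$ and $\inf_{P\in H}P[f]\le\lambda[f]+c$ for all $f\in\cH$. Then for every $\kappa>0$ there is a mixture $\bar P$ of $H$ with $(\bar P-\lambda)^+[w]\le c+\kappa$.
\end{lemm}

\noindent\textbf{Proof:}
Give $\Omega$ a compact metrizable topology with the same Borel sets. Let $\mathfrak M$ be the space of finite positive measures with the corresponding weak topology. It is Polish and $\sigma$-compact. The map $P\mapsto wP$ is a Borel isomorphism of $\{P\in\fP:P[w]<\infty\}$ onto a Borel subset of $\mathfrak M$, so the image $H'$ of $H$ is analytic. With $\ell:=w\lambda$, put
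\[
J(A):=\inf_{0\le g\le1}\ \sup_{\mu\in A}\,(\ell-\mu)[g]\in[-\infty,0],\qquad A\subset\mathfrak M,
\]
where $g$ is Borel. The hypothesis says that $J(H')\ge-c$. We check that the increasing set function $J$ is a Choquet capacity.

Let $A_n\uparrow A$ and $a>\sup_nJ(A_n)$. Choose $g_n$ with $(\ell-\mu)[g_n]\le a$ for all $\mu\in A_n$. By weak compactness in $L^2(\ell)$ and Mazur's lemma, there are $g_n'\in\operatorname{conv}\{g_n,g_{n+1},\dots\}$ that converge $\ell$-a.e. Let $g:=\limsup_ng_n'$. For $\mu\in A$, Fatou's lemma gives $(\ell-\mu)[g]\le\liminf_n(\ell-\mu)[g_n']\le a$. Hence $J(A)=\sup_nJ(A_n)$.

Let $C\ne\emptyset$ be compact, and write $\bar\pi$ for the barycenter of a probability $\pi$ on $C$. By the minimax theorem,
\begin{equation}\label{eq:cpt}
J(C)\le\inf_{g\text{ continuous}}\ \max_{\mu\in C}\,(\ell-\mu)[g]=\max_\pi\big(-(\bar\pi-\ell)^+(\Omega)\big)\le J(C).
\end{equation}
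The last inequality holds because $\sup_{\mu\in C}(\ell-\mu)[g]\ge(\ell-\bar\pi)[g]\ge-(\bar\pi-\ell)^+(\Omega)$ for every Borel $0\le g\le1$. So continuous functions suffice to compute $J$ on compact sets. It follows that $J(C_n)\downarrow J(\bigcap_nC_n)$ for decreasing compact sets $C_n$.

By Choquet's theorem \cite[III.28]{DMA}, there is a compact $C\subset H'$ with $J(C)\ge-c-\kappa$. Transport a maximizing $\pi$ in \eqref{eq:cpt} back to $H$. Its barycenter $\bar P$ satisfies $w\bar P=\bar\pi$, which is a finite measure, and $(\bar P-\lambda)^+[w]=(\bar\pi-\ell)^+(\Omega)\le c+\kappa$. \qed

\begin{lemm}\label{lem:transfer}
Let $\sigma\in\cS_0$ and $c\in[0,\infty)$, and let $\mu,\lambda\in\fP$ with $\lambda[w]<\infty$. If $\mu[\E_\sigma[f]]\le\lambda[f]+c$ for all $f\in\cH$, then $\mu[\hE_\sigma[\xi]]\le\lambda[\xi]+c$ for every family $\xi\le w$.
\end{lemm}

\noindent\textbf{Proof:}
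Let $H$ be the set of measures $\mu\otimes\nu$, with $\nu$ a selector at $\sigma$, under which $w$ is integrable. Choose a version $Q^\sigma_\om$ of the conditional law of $Q$ given $\cF_\sigma$ that is jointly Borel in $(Q,\om)$ \cite[Proposition 7.27]{BS}. Then $Q\in H$ means that $Q[w]<\infty$, that $Q=\mu$ on $\cF_\sigma$, and that
\[
Q\{\om:Q^\sigma_\om\in\cP(\sigma(\om),\om)\}=1 .
\]
By (A) and \cite[Proposition 7.46]{BS}, $H$ is analytic.

Since $\mu[\E_\sigma[w]]\le\lambda[w]+c<\infty$, there is a selector $\nu^0$ with $\mu\otimes\nu^0\in H$. Given $f\in\cH$, take a selector $\nu$ that is nearly optimal for $\E_\sigma[f]$, and replace it by $\nu^0$ where $\nu_\om[w]>n$. Letting $n\to\infty$ shows that $\inf_{Q\in H}Q[f]\le\mu[\E_\sigma[f]]\le\lambda[f]+c$.

Lemma \ref{lem:moko} gives a mixture $Q$ of $H$ with $(Q-\lambda)^+[w]\le c+\kappa$. Like the members of $H$, it agrees with $\mu$ on $\cF_\sigma$ and satisfies $\one_{\{\sigma=q\}}Q\in\cC_q$ for all $q$. By \eqref{eq:hE},
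\[
\mu\big[\hE_\sigma[\xi]\big]=Q\big[\hE_\sigma[\xi]\big]\le Q[\xi]\le\lambda[\xi]+c+\kappa .
\]
Let $\kappa\to0$. \qed

\begin{thebibliography}{99}\small
\bibitem{BE} P. Bank and N. El Karoui, A stochastic representation theorem with applications to optimization and obstacle problems, \emph{Ann. Probab.} 32 (2004).
\bibitem{Ba} D. Bartl, Conditional nonlinear expectations, \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{BY} E. Bayraktar and S. Yao, On the robust optimal stopping problem, \emph{SIAM J. Control Optim.} 52 (2014); arXiv:1301.0091.
\bibitem{BY2} E. Bayraktar and S. Yao, On the robust Dynkin game, \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{BK} D. Belomestny and V. Kr\"atschmer, Minimax theorems for American options in incomplete markets without time-consistency, arXiv:1708.08904.
\bibitem{BS} D. P. Bertsekas and S. E. Shreve, \emph{Stochastic Optimal Control: The Discrete Time Case}, Academic Press, 1978.
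\bibitem{BLO} S. Bouhadou, O. Lamhadoul and Y. Ouknine, Nonlinear optimal stopping and domineering claims, arXiv:2611.07743.
\bibitem{Co} S. N. Cohen, Quasi-sure analysis, aggregation and dual representations of sublinear expectations in general spaces, \emph{Electron. J. Probab.} 17 (2012).
\bibitem{De} F. Delbaen, The structure of m-stable sets and in particular of the set of risk neutral measures, in \emph{S\'eminaire de Probabilit\'es XXXIX}, Springer, 2006.
\bibitem{DMA} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential}, North-Holland, 1978.
\bibitem{DMC} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential C}, North-Holland, 1988.
\bibitem{EM} N. El Karoui and A. Meziou, Max-plus decomposition of supermartingales and convex order. Application to American options and portfolio insurance, \emph{Ann. Probab.} 36 (2008).
\bibitem{GL} M. Grigorova and H. Li, Stochastic representation under $g$-expectation and applications: the discrete time case, arXiv:2201.07930.
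\bibitem{Ja} F. Jamshidian, The duality of optimal exercise and domineering claims: a Doob--Meyer decomposition approach to the Snell envelope, \emph{Stochastics} 79 (2007).
\bibitem{KZ} I. Karatzas and I.-M. Zamfirescu, Martingale approach to stochastic differential games of control and stopping, \emph{Ann. Probab.} 36 (2008).
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{MS} A. Maitra and W. D. Sudderth, Saturations of gambling houses, in \emph{S\'eminaire de Probabilit\'es XXXIV}, Springer, 2000.
\bibitem{NN1} A. Neufeld and M. Nutz, Measurability of semimartingale characteristics with respect to the probability law, \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{NN2} A. Neufeld and M. Nutz, Nonlinear L\'evy processes and their characteristics, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{NvH} M. Nutz and R. van Handel, Constructing sublinear expectations on path space, \emph{Stochastic Process. Appl.} 123 (2013).
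\bibitem{NZ} M. Nutz and J. Zhang, Optimal stopping under adverse nonlinear expectation and related games, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{Pe1} M. Perninge, A nonlinear Snell envelope representation for path-dependent controller-stopper games, arXiv:2606.10494.
\bibitem{Pe2} M. Perninge, Feedback stopping rules in path-dependent controller-stopper games, arXiv:2607.22882.
\bibitem{Ri} F. Riedel, Optimal stopping with multiple priors, \emph{Econometrica} 77 (2009).
\bibitem{STZ} H. M. Soner, N. Touzi and J. Zhang, Quasi-sure stochastic analysis through aggregation, \emph{Electron. J. Probab.} 16 (2011).
\end{thebibliography}
\end{document}
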